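\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\newcommand*{\dx}[1]{\, d #1}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[First order boundary uniqueness for the $p$-Laplacian]{Calder\'on problem for the $p$-Laplacian: A short proof of first order boundary uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brander's theorem that the Dirichlet to Neumann map of the weighted $p$-Laplace equation determines the gradient of the conductivity on the boundary. We compare two energies of a single solution, which is chosen by the Borsuk--Ulam theorem and estimated by the Caccioppoli and Poincar\'e inequalities. Neither explicit solutions nor regularity theory are needed. The proof applies to $C^1$ conductivities on $C^1$ sets, with measurements on any open piece of the boundary.
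\end{abstract}

\maketitle

\section{Introduction}

Fix an exponent $1<p<\infty$ and a bounded open set $\Omega\subset\R^d$, $d\geq 2$.
All functions are real-valued, and a conductivity is a function $\gamma\in L^\infty(\Omega)$ with a positive lower bound.
For $v\in W^{1,p}(\Omega)$ consider the problem
\begin{equation}\label{eq:dirichlet}
\begin{cases}
\dive\left(\gamma|\nabla u|^{p-2}\nabla u\right)=0 &\text{in $\Omega$,}\\
u=v &\text{on $\partial\Omega$.}
\end{cases}
\end{equation}
Its weak solution $u_v$ is the unique minimiser of the energy
\[
E_\gamma(w)=\int_\Omega\gamma|\nabla w|^p\dx{x}
\]
among $w\in v+W^{1,p}_0(\Omega)$; see for instance \cite[appendix]{SZ}.

\begin{defin}[Dirichlet to Neumann map]
The weak Dirichlet to Neumann map, or DN map, of $\gamma$ is given by
\[
\langle\Lambda_\gamma(v),g\rangle=\int_\Omega\gamma|\nabla u_v|^{p-2}\nabla u_v\cdot\nabla g\dx{x},
\qquad v,g\in W^{1,p}(\Omega).
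\]
The pairing depends only on the classes of $v$ and $g$ modulo $W^{1,p}_0(\Omega)$.
\end{defin}

Since $u_v$ and $v$ are in the same class, the DN map gives the least energy:
\begin{equation}\label{eq:energy}
\langle\Lambda_\gamma(v),v\rangle=E_\gamma(u_v)=\min\left\{E_\gamma(w);\ w\in v+W^{1,p}_0(\Omega)\right\}.
\end{equation}

We prove the following result.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded open $C^1$ set, let $\Gamma\subset\partial\Omega$ be relatively open, and let $\gamma_1,\gamma_2\in C^1(\ol\Omega)$ be positive. Suppose
\begin{equation}\label{eq:data}
\langle\Lambda_{\gamma_1}(v),v\rangle=\langle\Lambda_{\gamma_2}(v),v\rangle
\end{equation}
for all $v\in C_0^\infty(\R^d)$ with $\supp v\cap\partial\Omega\subset\Gamma$.
Then $\gamma_1=\gamma_2$ and $\nabla\gamma_1=\nabla\gamma_2$ on~$\Gamma$.

In particular, $\Lambda_{\gamma_1}=\Lambda_{\gamma_2}$ implies $\nabla\gamma_1|_{\partial\Omega}=\nabla\gamma_2|_{\partial\Omega}$.
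\end{theorem}

The last assertion is the main theorem of Brander~\cite{B}, where the boundary is assumed to be $C^{2,\beta}$ and the gradients of the conductivities H\"older continuous.

The idea of the proof is as follows.
If the conclusion fails, then near some boundary point one conductivity exceeds the other by at least a multiple of the distance to the boundary.
By~\eqref{eq:energy}, it is enough to find a solution whose energy near that point, even when weighted by this distance, is much larger than its energy elsewhere.
The Caccioppoli and Poincar\'e inequalities show that any nonzero solution will do, provided that its boundary values are supported near the point and it has mean zero on each of finitely many suitable cubes.
The solution depends on its boundary values in an odd and continuous way, so the Borsuk--Ulam theorem lets us meet these finitely many conditions.

For $p=2$ the inverse problem is that of Calder\'on~\cite{C}.
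Kohn and Vogelius~\cite{KV} showed that the boundary data determine all derivatives of a smooth conductivity on the boundary.
The plan of comparing energies of solutions concentrated near a boundary point is theirs; they obtain the concentration from oscillating boundary values.
Gebauer~\cite{G} combined energy comparison with non-explicit concentrated solutions, called localized potentials.
His construction rests on linear duality and unique continuation, and so does not carry over to $p\neq2$; see the discussion in~\cite{BHKS}.

For general $p$, Salo and Zhong~\cite{SZ} recovered $\gamma|_{\partial\Omega}$ by using the oscillating $p$-harmonic functions of Wolff~\cite{W}.
Brander~\cite{B} combined their asymptotics with a Rellich identity.
That argument also needs $C^{1,\beta}$ estimates up to the boundary, a regularised equation and the convergence of its solutions, and the recovery of pointwise Neumann data from the weak DN map.
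We use none of these results, and we obtain the equality of the boundary values by the same argument as that of the gradients.

The energy comparison in lemma~\ref{lemma:comparison} is the elementary half of the monotonicity inequality of Brander, Kar and Salo~\cite[lemma 2.1]{BKS}.
That inequality was used for ordered conductivities by Guo, Kar and Salo~\cite{GKS}.
Brander, Harrach, Kar and Salo~\cite{BHKS} used it with Wolff's solutions to detect inclusions, and also reproved the uniqueness of $\gamma|_{\partial\Omega}$ in strictly convex domains.

More is known for smooth conductivities on smooth domains.
C\^arstea and Feizmohammadi~\cite{CF} proved interior uniqueness in the plane.
A recent preprint of Qiu, Xu, Zhao and Zhou~\cite{QXZZ} does so for $d\geq3$, and reports that a preprint of Colbrook states the same result.
In \cite[proposition 2.4]{QXZZ} all normal derivatives of a smooth conductivity are determined on the boundary by means of the Hopf lemma, boundary regularity, linearisation and the symbol calculus of pseudodifferential operators.

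Our tools are classical.
Playing a Caccioppoli inequality against Poincar\'e inequalities on small sets is the method by which Colding and Minicozzi~\cite{CM} and Kleiner~\cite{K} bound the dimension of spaces of harmonic functions.
Replacing a dimension count by the Borsuk--Ulam theorem is a standard device in nonlinear eigenvalue problems.
Lemma~\ref{lemma:poincare} is a form of a known compact embedding of weighted Sobolev spaces, see~\cite{OK}, and we prove it directly.
The contribution of this article is to combine these tools into theorem~\ref{thm:concentration}, which takes the place of the explicit solutions in earlier proofs.

Section~\ref{sec:prelim} contains the notation and three elementary lemmata.
We find the concentrated solutions in section~\ref{sec:concentration} and prove theorem~\ref{thm:main} in section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on $\Omega$ has $C^1$ boundary.
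Given a boundary point, we move it to the origin and rotate so that the inner unit normal there is $e_d$.
We write $x=(x',x_d)$, $B_r=B(0,r)$ and $\Omega_r=\Omega\cap B_r$.
For all small $R>0$ we have
\begin{equation}\label{eq:graph}
\Omega_R=\{x\in B_R;\ \rho(x)>0\},\qquad \rho(x)=x_d-\varphi(x'),
\end{equation}
where $\varphi$ is a $C^1$ function with $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $|\nabla\varphi|\leq1$ for $|x'|<R$.
We fix such an $R$.
In $B_R$ the function $\rho$ is $2$-Lipschitz and satisfies $\rho(x+te_d)=\rho(x)+t$.
The letter $r$ always denotes a radius with $0<3r\leq R$.

Besides basic properties of Sobolev spaces, we use the Poincar\'e inequality
\begin{equation}\label{eq:cube}
\int_Q|u|^p\dx{x}\leq C_{d,p}(\operatorname{diam}Q)^p\int_Q|\nabla u|^p\dx{x},
\end{equation}
valid when $Q$ is a cube and $u\in W^{1,p}(Q)$ has mean zero, and the Borsuk--Ulam theorem~\cite{Bo}: every continuous odd map from the unit sphere $S^m\subset\R^{m+1}$ to $\R^m$ has a zero.

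\begin{lemma}[Dependence on boundary values]\label{lemma:continuity}
We have $u_{-v}=-u_v$. If $v_n\to v$ in $W^{1,p}(\Omega)$, then $u_{v_n}\to u_v$ weakly in $W^{1,p}(\Omega)$.
\end{lemma}

\begin{proof}
The energy is even and its minimiser is unique, which gives the first claim.
For the second, minimality gives
\[
E_\gamma(u_{v_n})\leq E_\gamma(u_v+v_n-v)\to E_\gamma(u_v).
\]
As $u_{v_n}-v_n\in W^{1,p}_0(\Omega)$, Friedrichs' inequality shows that $(u_{v_n})$ is bounded in $W^{1,p}(\Omega)$.
The weak limit $w$ of any subsequence lies in $v+W_0^{1,p}(\Omega)$, and $E_\gamma(w)\leq E_\gamma(u_v)$ by weak lower semicontinuity.
Hence $w=u_v$, and the whole sequence converges weakly.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{lemma:caccioppoli}
There is $C_0=C_0(p,\gamma,r)>0$ such that for every $v\in C_0^\infty(B_r)$ the solution $u=u_v$ satisfies
\[
\int_{\Omega\setminus B_{2r}}|\nabla u|^p\dx{x}\leq C_0\int_{\Omega_{2r}}|u|^p\dx{x}.
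\]
\end{lemma}

\begin{proof}
Take a smooth $\eta\colon\R^d\to[0,1]$ with $\eta=0$ in $B_r$ and $\eta=1$ outside $B_{2r}$.
Then $\eta^pu=\eta^p(u-v)\in W^{1,p}_0(\Omega)$, and testing~\eqref{eq:dirichlet} with this function gives
\[
\int_\Omega\gamma\eta^p|\nabla u|^p\dx{x}\leq p\int_\Omega\gamma\left(\eta|\nabla u|\right)^{p-1}|u||\nabla\eta|\dx{x}.
\]
By H\"older's inequality the left hand side is therefore at most $p^p\int_\Omega\gamma|u|^p|\nabla\eta|^p\dx{x}$.
The claim follows, because $\nabla\eta$ vanishes outside $B_{2r}$.
\end{proof}

The next lemma does not involve the equation.

\begin{lemma}[Weighted Poincar\'e inequality]\label{lemma:poincare}
For every $\eps>0$ there are finitely many cubes $Q_1,\dots,Q_m\subset\Omega$ such that
\[
\int_{\Omega_{2r}}|u|^p\dx{x}\leq\eps\int_{\Omega_{3r}}\rho|\nabla u|^p\dx{x}
\]
whenever $u\in W^{1,p}(\Omega)$ has mean zero on each $Q_j$.
\end{lemma}

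\begin{proof}
Let $0<h<r/2$ and write $A^p=\int_{\Omega_{3r}}\rho|\nabla u|^p\dx{x}$ with $A\geq0$.
For $0<t\leq h$ the translate $U_t=\Omega_{2r}+te_d$ lies in $\Omega_{3r}$, and $\rho>t$ on it.
Thus $\|\nabla u\|_{L^p(U_t)}\leq t^{-1/p}A$.
For almost every $x\in\Omega_{2r}$ we have
\[
u(x)=u(x+he_d)-\int_0^h\partial_du(x+te_d)\dx{t},
\]
so Minkowski's inequality yields
\begin{equation}\label{eq:shift}
\|u\|_{L^p(\Omega_{2r})}\leq\|u\|_{L^p(U_h)}+A\int_0^ht^{-1/p}\dx{t}
=\|u\|_{L^p(U_h)}+\frac{p}{p-1}h^{1-1/p}A.
\end{equation}

Tile $\R^d$ by congruent cubes of diameter $h/4$, and let $Q_1,\dots,Q_m$ be those that meet $U_h$.
On each of them $|x|<2r+5h/4<3r$ and $\rho\geq h/2$, so they lie in $\Omega_{3r}$.
If $u$ has mean zero on each $Q_j$, then by~\eqref{eq:cube}
\[
\int_{U_h}|u|^p\dx{x}\leq C_{d,p}h^p\sum_{j=1}^m\int_{Q_j}|\nabla u|^p\dx{x}\leq2C_{d,p}h^{p-1}A^p.
\]
With~\eqref{eq:shift} this gives $\int_{\Omega_{2r}}|u|^p\dx{x}\leq Ch^{p-1}A^p$, where $C$ depends only on $d$ and~$p$.
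Since $p>1$, we can choose $h$ so that $Ch^{p-1}\leq\eps$.
\end{proof}

\section{Solutions concentrated near a boundary point}\label{sec:concentration}

\begin{theorem}[Concentration of energy]\label{thm:concentration}
Let $\gamma$ be a conductivity and $L>0$.
Then there is $v\in C_0^\infty(B_r)$ such that the solution $u=u_v$ of~\eqref{eq:dirichlet} satisfies
\[
\int_{\Omega_{3r}}\rho|\nabla u|^p\dx{x}>L\int_{\Omega\setminus B_{3r}}|\nabla u|^p\dx{x}.
\]
\end{theorem}

\begin{proof}
Let $Q_1,\dots,Q_m$ be the cubes of lemma~\ref{lemma:poincare} for $\eps=1/(2LC_0)$, where $C_0$ is the constant of lemma~\ref{lemma:caccioppoli}.
Since $d\geq2$, we can pick distinct points $y_0,\dots,y_m\in\partial\Omega\cap B_r$.
Choose $v_0,\dots,v_m\in C_0^\infty(B_r)$ with $v_i(y_k)=\delta_{ik}$, and set $v(a)=\sum_{i=0}^m a_iv_i$ for $a\in S^m$.
By lemma~\ref{lemma:continuity} the map
\[
S^m\to\R^m,\qquad a\mapsto\left(\int_{Q_1}u_{v(a)}\dx{x},\dots,\int_{Q_m}u_{v(a)}\dx{x}\right)
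\]
is odd and continuous.
By the Borsuk--Ulam theorem it vanishes at some $a\in S^m$.
Put $v=v(a)$ and $u=u_v$.

The trace of $u$ is the continuous function $v|_{\partial\Omega}$, and $v(y_i)=a_i\neq0$ for some~$i$.
Hence $\int_{\Omega_{2r}}|u|^p\dx{x}>0$.
As $u$ has mean zero on each cube, lemmata~\ref{lemma:caccioppoli} and~\ref{lemma:poincare} give
\[
L\int_{\Omega\setminus B_{3r}}|\nabla u|^p\dx{x}
\leq LC_0\int_{\Omega_{2r}}|u|^p\dx{x}
<\frac1\eps\int_{\Omega_{2r}}|u|^p\dx{x}
\leq\int_{\Omega_{3r}}\rho|\nabla u|^p\dx{x}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We first show that the DN map detects a difference of conductivities that grows at least linearly away from the boundary.

\begin{lemma}\label{lemma:comparison}
Suppose the conductivities $\gamma_1$ and $\gamma_2$ satisfy $\gamma_1-\gamma_2\geq c\rho$ in $\Omega_{3r}$ for some $c>0$.
Then $\langle\Lambda_{\gamma_1}(v),v\rangle>\langle\Lambda_{\gamma_2}(v),v\rangle$ for some $v\in C_0^\infty(B_r)$.
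\end{lemma}

\begin{proof}
Let $M=\|\gamma_1-\gamma_2\|_{L^\infty(\Omega)}>0$, and take $v$ and $u$ from theorem~\ref{thm:concentration} with $\gamma=\gamma_1$ and $L=M/c$.
In the class $v+W_0^{1,p}(\Omega)$ the function $u$ minimises $E_{\gamma_1}$ and is a competitor for $E_{\gamma_2}$.
By~\eqref{eq:energy},
\begin{align*}
\langle\Lambda_{\gamma_1}(v),v\rangle-\langle\Lambda_{\gamma_2}(v),v\rangle
&\geq\int_\Omega(\gamma_1-\gamma_2)|\nabla u|^p\dx{x}\\
&\geq c\int_{\Omega_{3r}}\rho|\nabla u|^p\dx{x}-M\int_{\Omega\setminus B_{3r}}|\nabla u|^p\dx{x}>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Write $q=\gamma_1-\gamma_2$.
Take any point of $\Gamma$ as the origin of the coordinates~\eqref{eq:graph}, with $R$ so small that $\partial\Omega\cap B_R\subset\Gamma$.
By~\eqref{eq:data} and lemma~\ref{lemma:comparison}, there are no $c>0$ and $0<r\leq R/3$ such that
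\begin{equation}\label{eq:impossible}
q\geq c\rho\quad\text{in }\Omega_{3r}.
\end{equation}
The hypotheses are symmetric in $\gamma_1$ and $\gamma_2$, so the same is true of $-q$.

If $q(0)>0$, then~\eqref{eq:impossible} holds with $c=1$ and small $r$, since $q$ and $\rho$ are continuous and $\rho(0)=0$.
The case $q(0)<0$ is symmetric, so $q(0)=0$.
The point was arbitrary, and thus $q=0$ on $\Gamma$.
Differentiating $q(x',\varphi(x'))=0$ at $x'=0$ gives $\partial_jq(0)=0$ for $j<d$.

Suppose $\partial_dq(0)>0$.
Choose $c>0$ and $0<r\leq R/6$ so that $\partial_dq\geq c$ in $\Omega_{6r}$.
For $x\in\Omega_{3r}$ the vertical segment from $(x',\varphi(x'))\in\Gamma$ to $x$ stays in $B_{6r}$, because $|\varphi(x')|\leq|x'|$.
Hence
\[
q(x)=\int_{\varphi(x')}^{x_d}\partial_dq(x',s)\dx{s}\geq c\rho(x),
\]
which is again~\eqref{eq:impossible}.
The case $\partial_dq(0)<0$ is symmetric.
Therefore $\nabla q(0)=0$.
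\end{proof}

\begin{remark}
The boundary values in theorem~\ref{thm:concentration} depend on $\gamma$ and are not explicit.
Our argument thus proves uniqueness, but unlike those of~\cite{SZ,B} it gives no reconstruction formula.
\end{remark}

\end{document}
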